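\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\PP}{\mathcal P}
\newcommand{\Smod}{\mathbb S}
\newcommand{\kk}{\mathbf k}
\newcommand{\un}{\mathbf 1}
\newcommand{\ho}{\mathbin{\hat\otimes}}
\newcommand{\As}{\mathcal As}
\newcommand{\Com}{\mathcal Com}
\newcommand{\Lie}{\mathcal Lie}
\newcommand{\Pois}{\mathcal Pois}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Lie theory for Hopf operads from a binomial formula}
\author{Claude}
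\date{Autonomous unpublished manuscript}

\begin{abstract}
Livernet and Patras proved that a connected Hopf operad $\PP$ is a twisted Hopf
$\PP$-algebra whose primitive elements form a suboperad. We obtain both statements
from one binomial formula, which holds in every twisted $\PP$-algebra and is proved
by a single expansion. We also give a short direct proof, over any field, of the
twisted Cartier--Milnor--Moore theorem on which their structure theorem rests.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\PP$ be an operad. Its algebras in the category of $\Smod$-modules, or of
vector species, are called \emph{twisted $\PP$-algebras}. They go back to Barratt
\cite{Barratt} and Joyal \cite{Joyal}, and are the left $\PP$-modules of Fresse
\cite{Fresse}. The first example is $\PP$ itself. The main theorem of Livernet and
Patras \cite[2.2.3 and 2.3.2]{LP} concerns this example when $\PP$ is a connected
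Hopf operad: $\PP$ is then a twisted Hopf $\PP$-algebra, and its primitive elements
form a suboperad $Q$.

Their proof builds a tensor category of twisted algebras by a computation with
monads, for which see also Moerdijk \cite{Moerdijk}, and obtains the coproduct
$\Delta$ from a universal property. It then studies restrictions of composite
operations, and shows by cases that the mixed terms of the coproduct of a composite
of primitive elements vanish. The argument is adapted twice more, to let $Q$ act on
the primitive elements of any twisted Hopf $\PP$-algebra and to compute coproducts
of monomials. Operads of primitive elements were also constructed, for ordinary
algebras and under other hypotheses, by Loday \cite[\S5]{Loday04},
\cite[\S2.2]{Loday08} and Holtkamp \cite[\S3]{Holtkamp}.

This note reduces all these steps to one identity. Write
$Da=a\otimes1+1\otimes a$. For any operation $p$ and any elements $a_i$ of any
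twisted $\PP$-algebra,
\[
p(Da_1,\ldots,Da_n)=(\Delta p)(a_1,\ldots,a_n).
\]
Taking identity operations for the $a_i$ gives the Hopf structure. Taking primitive
elements gives the three other results at once. The proof needs no monad, universal
property, calculus of shuffles or distinction of cases.

The ingredients have close precedents. The coproduct, and its description by its
value on the identity operation, are those of \cite{LP}. For primitive $a_i$, the
identity amounts to \cite[3.1.4]{LP}, where it comes after the main theorem.
Holtkamp expands the same left-hand side in a free algebra, and then argues that its
mixed terms vanish. The simplification consists in making the expansion once, at the
start and for arbitrary arguments, and in recognizing the whole sum as a value of
$\Delta p$. No mixed term has to be examined afterwards.

We then prove the remaining theorems of \cite{LP}: those on free algebras, on
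multiplicative Hopf operads and on the Poisson operad. The last two depend there on
the twisted Cartier--Milnor--Moore theorem, quoted from Stover \cite{Stover} or
through the method of Patras \cite{Patras}. Aguiar and Mahajan \cite[\S15]{AM} prove
that theorem in characteristic zero with Garsia--Reutenauer idempotents. We prove it
over any field by marking one label and solving a triangular system. The resulting
factorization is a form of the twisted Poincar\'e--Birkhoff--Witt theorem
\cite{Joyal,Stover}. It is modelled on the fundamental theorem of Hopf modules
\cite{LS}, and the device of marking a label is borrowed from the Dynkin idempotents
of \cite{AM}. None of these results is assumed.

\section{Twisted algebras over an operad}

This section fixes notation; background can be found in \cite{Joyal,Fresse,LP}.
The ground field $\kk$ is arbitrary.

\subsection{Species}
A \emph{species} $M$ assigns a vector space $M(X)$ to each finite set $X$,
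functorially in bijections. This is the same as an $\Smod$-module. An element of
$M(X)$ is said to have \emph{support} $X$. The tensor product is
\[
(M\ho N)(X)=\bigoplus_{S\sqcup T=X}M(S)\otimes N(T),
\]
where $S$ or $T$ may be empty. Its symmetry exchanges the two factors, and its unit
$\un$ is $\kk$ on the empty set and $0$ elsewhere. Vector spaces are the species
concentrated on the empty set.

A \emph{family} $a=(a_i)_{i\in I}$ in $M$ is a finite family of elements with
pairwise disjoint supports. We write $a_S$ for the subfamily indexed by
$S\subset I$. Maps and tensor products are applied to families term by term.

\subsection{Operads and their twisted algebras}

\begin{definition}
Let $\PP$ be an operad, and let $e_i\in\PP(\{i\})$ denote its identity operation.
A \emph{twisted $\PP$-algebra} is a species $A$ in which each $p\in\PP(I)$ can be
evaluated on each family $a$ indexed by $I$. The value $p(a)$ is supported on the
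union of the supports of the $a_i$. It is linear in $p$ and in each $a_i$, and is
compatible with bijections of $I$ and of the supports. Identity operations act as
the identity, and
\begin{equation}\label{assoc}
(p(q))(a)=p(q(a)).
\end{equation}
In this formula $q=(q_i)_{i\in I}$ is a family in $\PP$ with supports $J_i$, the
element $p(q)$ is the operadic composite, $a$ is indexed by $\bigsqcup J_i$, and
$q(a)$ is the family $(q_i(a_{J_i}))_{i\in I}$.
\end{definition}

Composition makes $\PP$ a twisted $\PP$-algebra, and $p(e)=p$ for
$e=(e_i)_{i\in I}$.

\subsubsection{Connected operads}
The operad $\PP$ is \emph{connected} if $\PP(\emptyset)=\kk$. The operation
$1\in\PP(\emptyset)$ then defines an element $1$ in each twisted $\PP$-algebra, and
morphisms preserve it. For $p\in\PP(I)$ and $S\subset I$, the \emph{restriction}
$p|_S\in\PP(S)$ is obtained by substituting $e_i$ at the inputs in $S$ and $1$ at
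the others. By \eqref{assoc},
\begin{equation}\label{unit}
p(a)=p|_S(a_S)\qquad\text{if $a_i=1$ for all $i\notin S$.}
\end{equation}
Thus every twisted $\PP$-algebra is unital in the sense of \cite{LP}, and
$(p|_S)|_R=p|_R$ for $R\subset S$.

\section{Twisted Hopf algebras over a Hopf operad}

\subsection{Hopf operads}

\begin{definition}
A \emph{Hopf operad} is an operad $\PP$ in counital coassociative coalgebras. We
write $\epsilon$ for the counit of $\PP(I)$ and $\delta p=p'\otimes p''$ for its
coproduct, omitting the summation sign. In particular,
\begin{equation}\label{hopf}
\delta(p(q))=p'(q')\otimes p''(q''),\qquad \delta e_i=e_i\otimes e_i.
\end{equation}
It is a \emph{connected Hopf operad} if $\PP(\emptyset)=\kk$ and
$p|_\emptyset=\epsilon(p)1$ for all $p$.
\end{definition}

From now on $\PP$ is a connected Hopf operad. Since $\PP(\emptyset)=\kk$ and
$\epsilon(1)=1$, we have $\delta1=1\otimes1$. So \eqref{hopf} gives
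\begin{equation}\label{res}
\delta(p|_S)=p'|_S\otimes p''|_S.
\end{equation}

\subsubsection{Tensor products}
If $A$ and $B$ are twisted $\PP$-algebras, so is $A\ho B$, with
\begin{equation}\label{tensor}
p(a\otimes b)=p'(a)\otimes p''(b).
\end{equation}
Indeed, by \eqref{hopf} the identity operations act as the identity, and both sides
of \eqref{assoc} are equal to $p'(q'(a))\otimes p''(q''(b))$. The species $\un$ is a
twisted $\PP$-algebra with $p(1,\ldots,1)=\epsilon(p)$.

\begin{definition}
A \emph{twisted Hopf $\PP$-algebra} is a twisted $\PP$-algebra $H$ with a
coassociative coproduct $\Delta_H:H\to H\ho H$ and a counit $\epsilon_H:H\to\un$
that are morphisms of twisted $\PP$-algebras.
\end{definition}

\subsection{The binomial formula and the Hopf structure}
For $p\in\PP(I)$, put
\begin{equation}\label{Delta}
\Delta p=\sum_{S\sqcup T=I}p'|_S\otimes p''|_T\ \in(\PP\ho\PP)(I).
\end{equation}
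This is the coproduct of \cite[2.2.3]{LP}. The shuffle that appears there records
the summand $\PP(S)\otimes\PP(T)$ in which a term lies.

Let $A$ be any twisted $\PP$-algebra. Define $D:A\to A\ho A$ by
$Da=a\otimes1+1\otimes a$. An element of $(\PP\ho\PP)(I)$ can be evaluated on a
family $a$ in $A$ indexed by $I$, by the linear rule
\[
(u\otimes v)(a)=u(a_S)\otimes v(a_T),\qquad u\in\PP(S),\ v\in\PP(T).
\]
In particular, $(Dp)(a)=D(p(a))$.

\begin{lemma}[Binomial formula]\label{binomial}
For every $p\in\PP(I)$ and every family $a$ in $A$ indexed by $I$,
\[
p(Da)=(\Delta p)(a).
\]
\end{lemma}

\begin{proof}
Expand $p(Da)$ by multilinearity, choosing $a_i\otimes1$ for $i\in S$ and
$1\otimes a_i$ for $i\in T$, where $S\sqcup T=I$. By \eqref{tensor} and
\eqref{unit}, this choice contributes $p'|_S(a_S)\otimes p''|_T(a_T)$.
\end{proof}

\begin{example}
For the commutative operad $\Com$, the lemma is the usual expansion of
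$\prod_i(a_i\otimes1+1\otimes a_i)$. For the associative operad $\As$, in which
permutations are group-like for $\delta$, it is the unshuffling formula.
\end{example}

\begin{theorem}\label{main1}
The coproduct \eqref{Delta} makes $\PP$ a twisted Hopf $\PP$-algebra, with counit
the projection onto $\PP(\emptyset)=\kk$. It is cocommutative if $\delta$ is.
\end{theorem}

\begin{proof}
The lemma with $A=\PP$ and $a=e$ reads $\Delta p=p(De)$. Hence, by \eqref{assoc},
\[
\Delta(p(q))=(p(q))(De)=p(q(De))=p(\Delta q),
\]
and $\Delta$ is a morphism of twisted $\PP$-algebras. So is the projection, since
supports add up under composition and $p(1,\ldots,1)=\epsilon(p)1$.

The coalgebra axioms are inherited from $\delta$. By \eqref{res}, both iterated
coproducts of $p$ have the component $p'|_R\otimes p''|_S\otimes p'''|_T$ in
$\PP(R)\otimes\PP(S)\otimes\PP(T)$. The terms $S=\emptyset$ and $T=\emptyset$ of
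\eqref{Delta} are $1\otimes\epsilon(p')p''=1\otimes p$ and
$p'\epsilon(p'')\otimes1=p\otimes1$, which is the counit axiom. If $\delta$ is
cocommutative, the symmetry exchanges the terms $(S,T)$ and $(T,S)$.
\end{proof}

\subsection{Primitive elements}

\begin{definition}
The \emph{primitive elements} of a twisted Hopf $\PP$-algebra $H$ form the
subspecies $\Prim(H)=\Ker(\Delta_H-D)$. We put $Q=\Prim(\PP)$.
\end{definition}

Applying $\epsilon_H\otimes\epsilon_H$ to $\Delta_Hh=Dh$ gives $\epsilon_H(h)=0$, so
this agrees with the definition in \cite{LP}.

\begin{theorem}\label{main2}
The species $Q$ is a suboperad of $\PP$. For every twisted Hopf $\PP$-algebra $H$,
the species $\Prim(H)$ is a twisted $Q$-subalgebra of $H$. Moreover, for every
$p\in\PP(I)$ and every family $h$ in $\Prim(H)$ indexed by $I$,
\begin{equation}\label{reciprocity}
\Delta_H(p(h))=(\Delta p)(h).
\end{equation}
\end{theorem}

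\begin{proof}
We have $\Delta_H(p(h))=p(\Delta_Hh)=p(Dh)=(\Delta p)(h)$ by the lemma. If $p$ is
primitive, this equals $(Dp)(h)=D(p(h))$, so $p(h)$ is primitive. For $H=\PP$ this
says that $Q$ is closed under composition, and $Q$ contains the identity operation
because $\Delta e_i=De_i$.
\end{proof}

Theorems \ref{main1} and \ref{main2} contain the statements 2.2.3, 2.3.2, 3.1.1 and
3.1.4 of \cite{LP}. This completes the proof of the main theorem.

\begin{remark}
The lemma also characterizes $Q$ without reference to a coproduct on $\PP$. An
operation $p$ is primitive if and only if $p(Da)=D(p(a))$ in every twisted
$\PP$-algebra; for the converse, take $a=e$.
\end{remark}

\section{Reciprocity for free algebras}

\subsection{Plethysm}
For species $M$ and $V$, recall that
$M\circ V=\bigoplus_{n\geq0}M(n)\otimes_{S_n}V^{\hat\otimes n}$. It is spanned by
symbols $u(v)$, with $u\in M(I)$ and $v$ a family in $V$ indexed by $I$, subject to
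multilinearity and reindexing. If $M$ is a twisted $\PP$-algebra, so is $M\circ V$:
an operation acts on the $u$'s and concatenates the families. The free twisted
$\PP$-algebra on $V$ is $\PP\circ V$.

\begin{theorem}
The free algebra $\PP\circ V$ is a twisted Hopf $\PP$-algebra, cocommutative if
$\delta$ is. If $\kk$ has characteristic zero, then $\Prim(\PP\circ V)=Q\circ V$.
\end{theorem}

\begin{proof}
The rule $(u\otimes w)(v)\mapsto u(v_S)\otimes w(v_T)$ identifies
$(M\ho N)\circ V$ with $(M\circ V)\ho(N\circ V)$; the inverse concatenates two
families. This identification respects associativity, unit and symmetry, as well as
the operations \eqref{tensor}. So the functor $-\circ V$ carries the structure of
Theorem \ref{main1} to $\PP\circ V$, and carries $\Delta-D$ to
$\Delta_{\PP\circ V}-D$. In characteristic zero this functor is exact, by Maschke's
theorem, and therefore preserves the kernel.
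\end{proof}

\section{The Cartier--Milnor--Moore theorem}

\subsection{Factorization at a marked label}
In this subsection $H$ is a cocommutative twisted Hopf $\As$-algebra with
$H(\emptyset)=\kk$, and $L=\Prim(H)$. We write $m$ for the product of $H$, and
$\Delta_{S,T}$ for the component of its coproduct in $H(S)\otimes H(T)$. By the
counit axiom, $\Delta_{X,\emptyset}h=h\otimes1$ and
$\Delta_{\emptyset,X}h=1\otimes h$. Thus $L(\emptyset)=0$, and for $X\neq\emptyset$
the space $L(X)$ is the common kernel of the $\Delta_{S,T}$ with $S$ and $T$
nonempty.

\begin{lemma}\label{marked}
For every finite set $X$ and every $x\in X$, the product is an isomorphism
\[
m:\bigoplus_{x\in S\subset X}L(S)\otimes H(X\setminus S)\longrightarrow H(X).
\]
\end{lemma}

\begin{proof}
List the subsets of $X$ that contain $x$ as $S_1,\ldots,S_N=X$, by nondecreasing
size, and put $\Delta_j=\Delta_{S_j,X\setminus S_j}$. Let $u\in L(S_k)$ and
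$v\in H(X\setminus S_k)$. In
$\Delta_H(uv)=(u\otimes1+1\otimes u)\Delta_H(v)$, the terms having the label $x$ on
the left have all of $S_k$ on the left. Therefore
\begin{equation}\label{triangular}
\Delta_j(uv)=0\quad\text{for }j<k,\qquad\Delta_k(uv)=u\otimes v.
\end{equation}
So $m$ is injective: if the first nonzero component of $t$ has index $k$, that
component is $\Delta_k(mt)$.

Now suppose that $h\in H(X)$ satisfies $\Delta_jh=0$ for all $j<k$. Let
$S_k=R\sqcup T$ with $x\in R$ and $T\neq\emptyset$. Then $R$ precedes $S_k$ in the
list, so by coassociativity
\[
(\Delta_{R,T}\otimes\Id)\Delta_kh
=(\Id\otimes\Delta_{T,X\setminus S_k})\Delta_{R,X\setminus R}\,h=0.
\]
By cocommutativity, $(\Delta_{T,R}\otimes\Id)\Delta_kh=0$ as well. Hence $\Delta_kh$
lies in $L(S_k)\otimes H(X\setminus S_k)$, and by \eqref{triangular} the element
$h-m\Delta_kh$ is killed by $\Delta_1,\ldots,\Delta_k$. Start from any $h$ and make
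this subtraction for $k=1,\ldots,N$. The final remainder is killed by the injective
map $\Delta_N=\Delta_{X,\emptyset}$, so it is zero, and $m$ is surjective.
\end{proof}

The commutator $[u,v]=uv-vu$ satisfies $[Du,Dv]=D[u,v]$, so it makes $L$ a twisted
Lie algebra. The \emph{enveloping algebra} $U=U(L)$ is the quotient of the free
twisted associative algebra on $L$ by the relations $uv-vu=[u,v]$. Its coproduct is
the algebra morphism for which the generators are primitive.

\begin{theorem}[Stover]\label{CMM}
The canonical map $f:U(L)\to H$ is an isomorphism of twisted Hopf algebras.
\end{theorem}

\begin{proof}
The algebra morphism $f$ respects coproducts and counits, since it does so on
generators. It is bijective on the empty set. Let $x\in X$, and assume that $f$ is
bijective on all sets smaller than $X$. The product
\[
m_U:\bigoplus_{x\in S\subset X}L(S)\otimes U(X\setminus S)\longrightarrow U(X)
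\]
is surjective. Indeed, if the label $x$ occurs in the $j$-th factor of a monomial
$u_1\cdots u_r$, with $j>1$, then the relation
\begin{equation}\label{straighten}
u_{j-1}u_j=u_ju_{j-1}+[u_{j-1},u_j]
\end{equation}
rewrites the monomial as a sum of two in which $x$ occurs in the $(j-1)$-th factor.
On the other hand, $fm_U=m(\Id\otimes f)$ is bijective, by Lemma \ref{marked} and the
induction hypothesis. So $m_U$ is bijective, and hence so is $f:U(X)\to H(X)$.
\end{proof}

\begin{corollary}\label{recognition}
If a subspecies $K\subset L$ is closed under the commutator and generates $H$ as a
twisted associative algebra, then $K=L$.
\end{corollary}

\begin{proof}
Let $x\in X$. By \eqref{straighten}, applied in $H$ to monomials in $K$, the product
maps $\bigoplus_{x\in S\subset X}K(S)\otimes H(X\setminus S)$ onto $H(X)$. This
subspace is therefore the whole source of the isomorphism of Lemma \ref{marked}. The
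summand $S=X$ gives $K(X)=L(X)$.
\end{proof}

\subsection{Multiplicative Hopf operads}
A connected Hopf operad $\PP$ is \emph{multiplicative} if it comes with a morphism of
connected Hopf operads $\As\to\PP$.

\begin{theorem}\label{multiplicative}
A multiplicative cocommutative Hopf operad $\PP$ is isomorphic to $U(Q)$ as a
twisted Hopf algebra.
\end{theorem}

\begin{proof}
The image $\mu\in\PP(2)$ of the product of $\As$ is associative with unit $1$, and
$\delta\mu=\mu\otimes\mu$. By \eqref{tensor}, $\mu$ acts on $\PP\ho\PP$ factor by
factor. So Theorem \ref{main1} makes $\PP$ a cocommutative twisted Hopf
$\As$-algebra with $\PP(\emptyset)=\kk$, and Theorem \ref{CMM} applies.
\end{proof}

\section{The associative and Poisson operads}

\subsection{Their primitive elements}
The operad $\Pois$ of unital Poisson algebras is generated by $1$, a commutative
product $\mu$ and a bracket $\lambda$. It is a connected cocommutative Hopf operad,
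with
\[
\delta\mu=\mu\otimes\mu,\qquad\delta\lambda=\lambda\otimes\mu+\mu\otimes\lambda,
\]
and $\mu$ makes it multiplicative. The Lie operad $\Lie$ is the suboperad of $\Pois$
generated by $\lambda$, and also the suboperad of $\As$ generated by the commutator.

\begin{theorem}
We have $\Prim(\As)=\Lie$ and $\Prim(\Pois)=\Lie$. As a twisted Hopf algebra,
$\Pois$ is the free twisted commutative algebra on the species $\Lie$.
\end{theorem}

\begin{proof}
The commutator of $\As$ is primitive, so $\Lie\subset\Prim(\As)$ by Theorem
\ref{main2}. The subspecies $\Lie$ is closed under the commutator, and it contains
the identity operation, which generates $\As$ as a twisted algebra. Corollary
\ref{recognition} gives equality.

In $\Pois$, the restrictions of $\lambda$ to a single input vanish. Hence $\lambda$
is primitive by \eqref{Delta}, and $\Lie\subset\Prim(\Pois)$ by Theorem \ref{main2}.
The commutator of $\mu$ is zero, and by the Leibniz rule $\Lie$ generates $\Pois$
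under $\mu$. Corollary \ref{recognition} again gives equality. By Theorem
\ref{multiplicative}, $\Pois$ is then the enveloping algebra of the species $\Lie$
with the zero bracket, which is the free twisted commutative algebra on $\Lie$.
\end{proof}

\end{document}
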